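\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{remark}{\bf Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cp}{\mathsf{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fb}{\mathrm{fb}}

\begin{document}
\title{Approximate Source-Channel Separation for Real-Time Estimation and LQG Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study real-time estimation of a vector Gauss-Markov process over a noisy memoryless channel. Minimum-information Kalman filtering gives a well-known lower bound $D(\Cp)$ on the error attainable over a channel of capacity $\Cp$. We prove a coding theorem in the opposite direction: over every memoryless channel with cutoff rate $R_0$, the error $D(R_0/\kappa)$ is attainable with zero delay and without feedback, using shared randomness. The constant $\kappa$ is absolute. It does not depend on the channel, the dimension, or the dynamics, which may be unstable. For binary-input and Gaussian channels, Shannon capacity therefore determines the optimal performance of every such source up to a constant factor in rate. For general finite channels, no guarantee valid for all sources can exceed the rate $R_0$, even with feedback. We also show that the full capacity is usable when the information is spread over many directions. The results extend to LQG control with an encoder that does not know the control inputs, and to continuous time, where they give an operational meaning to minimum-information Kalman-Bucy filtering.
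\end{abstract}

\begin{IEEEkeywords}
Kalman filters, Information theory, Joint source-channel coding, Networked control systems, Tree codes.
\end{IEEEkeywords}

\section{Introduction}

This paper concerns a sensor that reports a vector Gauss-Markov process over a noisy channel to a receiver, which must estimate or control the process without delay. Two numbers are attached to such a problem. One is the capacity of the channel. The other is the least mutual information that a Kalman filter, fed by a freely chosen linear sensor, must acquire to reach the desired error. The first number must be at least as large as the second. We ask whether it is enough for it to be larger by a fixed factor. Shannon's separation theorem does not answer this question, because it relies on long blocks.

The second number is the causal rate-distortion function \cite{GP74,TSM04}. It can be computed by semidefinite programming, both for estimation \cite{TKPM17} and for LQG control \cite{TEM18}. Tanaka, Zinage, Ugrinovskii and Skoglund \cite{TZUS22} studied its continuous-time version as a channel gain control problem, and left its operational meaning open. Over a \emph{noiseless} link, variable-length codes attain the discrete-time function up to an additive gap \cite{TJOSS16,SOC18,KH19}. Atay, Chandrasekaran and Kostina \cite{ACK26} recently obtained a logarithmic gap for general control systems. These gaps are at least a constant per sample, so they say little when the information per sample is small, as it is under fast sampling. For continuous-time sources, an operational lower bound was proved in \cite{COT23}.

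Much less is known for \emph{noisy} channels. The lower bound is attained when the source and the channel are matched, as for a scalar source and a Gaussian channel with feedback \cite{TSM04,KH19}. Analog and linear codes for other Gaussian configurations are studied in \cite{KPKH16,HSKH23,JLHC26}. For general channels, Sahai and Mitter \cite{SM06} showed that moment stabilization under bounded disturbances is governed by anytime capacity rather than Shannon capacity, and Sukhavasi and Hassibi \cite{SH11} constructed linear tree codes for vector plants. These results concern stability, and do not compare the resulting cost with the optimal one. The closest in spirit to ours is the work of Ostrovsky, Rabani and Schulman \cite{ORS09}, who track a walk on a graph of polynomial growth with a constant-factor overhead. To our knowledge, no constant-factor achievability result was available for the quadratic cost of general vector systems, even over the binary symmetric channel with feedback.

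\subsection{Contribution of this paper}
The paper makes the following contributions.
\begin{enumerate}
\item We show that every memoryless channel, used without feedback, supports the causal rate-distortion function of every source \eqref{eq:source} at a fixed fraction of its cutoff rate (Theorem~\ref{thm:main}). There is no additive term and no loss in distortion. This matches the lower bound up to a constant factor for binary-input and Gaussian channels (Corollary~\ref{cor:binary}). For all finite channels, it identifies the best source-independent guarantee up to a constant factor (Theorem~\ref{thm:cutoff}).
\item We prove a nonasymptotic bound under which Shannon capacity itself is attained for high-dimensional sources (Theorem~\ref{thm:sharp}).
\item We obtain the same guarantee for LQG control, with an encoder that sees only the state (Theorem~\ref{thm:control}).
\item We answer the operational question of \cite{TZUS22} up to a constant factor (Theorem~\ref{thm:ct}).
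\end{enumerate}
Our code has two layers. The first combines the Poisson functional representation of Li and El Gamal \cite{LE18} (see also \cite{LA21,ACK26}) with a random tree code, analyzed in the manner of Gallager \cite{Gallager} and Forney \cite{Forney}. The second sends one-bit random Fourier features, which appear in other contexts in \cite{RR07,Boufounos}. The layers are joined by a dissipation inequality that comes from the optimality condition of the minimum-information filter. The lower bounds are known in substance, and we include short proofs for completeness.

\subsection{Notation}
Logarithms are natural. We write $|x|_Q^2=x^\top Qx$, $\|M\|$ for the spectral norm, $\|\xi\|_p=(\E|\xi|^p)^{1/p}$, and $\phi$ for the standard normal density in any dimension. A centered Gaussian vector $\xi$ satisfies
\begin{equation}\label{eq:moments}
\|\xi\|_4^4\le3\|\xi\|_2^4,\qquad \|\xi\|_p\le\sqrt p\,\|\xi\|_2\quad(p\ge2).
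\end{equation}

\section{Problem formulation}
\subsection{System description}
The source is the $\mathbb{R}^n$-valued process
\begin{equation}\label{eq:source}
x_{k+1}=Ax_k+w_k,\qquad x_0=0,
\end{equation}
where $A$ is arbitrary and the $w_k$ are i.i.d.\ $\mathcal N(0,W)$ with $W\succ0$. At each time $k\ge1$, the encoder chooses a channel input $s_k$ as a function of $x_1,\dots,x_k$. A memoryless channel produces an output $o_k$, and the decoder forms an estimate $\check x_k$ from $o_1,\dots,o_k$. Both ends may use shared randomness that is independent of the source and of the channel noise.

The channel has standard Borel alphabets and a transition density $V(o|s)$ with respect to a $\sigma$-finite measure, written $do$. Several uses per time step are modeled by a product channel. A constraint on the expected cost of each $s_k$, such as a power constraint, may be imposed. Input distributions that meet it are called admissible.

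\subsection{Performance criteria}
\subsubsection{Mean-square error}
For $Q\succ0$, let $D_\op$ be the infimum over all codes of
\[
\limsup_{T\to\infty}\frac1T\sum_{k=1}^T\E|x_k-\check x_k|_Q^2 .
\]
Let $D_\fb$ be the same infimum when the encoder also sees $o_1,\dots,o_{k-1}$.

\subsubsection{Mutual information}
For $X\succ0$, set $N(X)=AXA^\top+W$ and
\begin{align*}
I(X)&=\tfrac12\log\det\big(X^{-1}N(X)\big),\\
I_{\max}(X)&=\tfrac12\log\lambda_{\max}\big(X^{-1}N(X)\big).
\end{align*}
The function $I(X)=\frac12\log\det W+\frac12\log\det(X^{-1}+A^\top W^{-1}A)$ is convex on $X\succ0$ \cite{TKPM17}. The elements of
\[
\cX=\{X\succ0:\ X\preceq N(X)\}
\]
are the stationary error covariances of Kalman filters with linear Gaussian sensors. Such a filter acquires $I(X)$ nats per step, of which at most $I_{\max}(X)$ concern any one principal direction. The causal distortion-rate function is
\begin{equation}\label{eq:DR}
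D(R)=\inf\{\Tr(QX):\ X\in\cX,\ I(X)\le R\},
\end{equation}
with $\inf\emptyset=\infty$.

\subsubsection{Channel parameters}
Let $\Cp$ be the capacity, assumed finite. Fix any admissible input distribution $\pi$. Gallager's function and the cutoff rate are
\[
E_0(\rho)=-\log\int\Big(\int V(o|s)^{\frac1{1+\rho}}\pi(ds)\Big)^{1+\rho}do
\]
and $R_0=E_0(1)$. We assume $R_0>0$. H\"older's inequality gives $E_0(\rho)\ge\rho R_0$ for $0\le\rho\le1$.

\section{Main results}
The following theorem compares the operational quantities with \eqref{eq:DR}.

\begin{theorem}\label{thm:main}
Let $\kappa=10^7$. For every $n$, $A$, $W\succ0$, $Q\succ0$ and every memoryless channel,
\[
D(\Cp)\le D_\fb\le D_\op\le D(R_0/\kappa).
\]
\end{theorem}

The new part is the last inequality, which is proved in Sections~\ref{sec:opt} and~\ref{sec:code}. We have not tried to optimize $\kappa$.

\begin{corollary}\label{cor:binary}
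Let the channel be a finite product of unconstrained binary-input channels, or a power-constrained vector Gaussian channel. Then, for every source,
\[
D(\Cp)\le D_\fb\le D_\op\le D\big(\Cp/(4\kappa)\big).
\]
\end{corollary}
\begin{IEEEproof}
It suffices to find $\pi$ with $R_0\ge\Cp/4$. Consider a binary-input channel with output densities $V_0,V_1$, and put $Z=\int\sqrt{V_0V_1}\,do$. The uniform $\pi$ gives $R_0=-\log\frac{1+Z}2\ge\frac{1-Z}2$. The capacity is at most the larger of the relative entropies of $V_0,V_1$ with respect to $(V_0+V_1)/2$. Bounding these by $\chi^2$-divergences gives
\[
\Cp\le\int\frac{(V_0-V_1)^2}{2(V_0+V_1)}\,do\le2(1-Z)\le4R_0 .
\]
For a scalar Gaussian channel, a Gaussian input gives $R_0=\frac12\log(1+\mathrm{snr}/2)\ge\Cp/2$. Both quantities add over parallel channels with independent inputs, and a vector Gaussian channel decomposes into scalar ones.
\end{IEEEproof}

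In particular, on these channels, $4\kappa$ uses without feedback are at least as good as one use with feedback, for every source. On general channels, the cutoff rate cannot be replaced by the capacity.

\begin{theorem}\label{thm:cutoff}
Let the channel have finite alphabets and no input constraint, and let $\pi$ maximize $R_0$. Let $R^\star$ be the supremum of the rates $R$ such that $D_\op\le D(R)$ for all $n,A,W,Q$. Define $R^\star_\fb$ in the same way from $D_\fb$. Then
\[
R_0/\kappa\le R^\star\le R^\star_\fb\le R_0 .
\]
\end{theorem}

For example, the $q$-ary erasure channel with erasure probability $1/2$ has $\Cp=\frac12\log q$ but $R_0\le\log2$. The obstruction is the one discovered in \cite{SM06}, and the upper bound on $R_\fb^\star$ is a weak form of the uncertainty-focusing bound of \cite{Sahai08}. It arises from sources whose information is concentrated in one direction. The next theorem shows that it disappears when the information is spread out.

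\begin{theorem}\label{thm:sharp}
Let $X\in\cX$, $I=I(X)$, $I_{\max}=I_{\max}(X)$ and $0<\rho\le1/8$. Suppose that
\begin{equation}\label{eq:eps}
\epsilon:=\frac{36(1+I)}{\rho}\,e^{\rho(1+3\rho)I+2I_{\max}-E_0(\rho)}\le1 .
\end{equation}
Then $D_\op\le\Tr(QX)+\epsilon\,\lambda_{\max}(QX)$.
\end{theorem}

\begin{remark}
Suppose that a finite channel of capacity $\Cp$ is used $m$ times per step. Consider sources and matrices $X_m$ with $I(X_m)\le(\Cp-c)m$ for some $c>0$, and with $I_{\max}(X_m)=o(m)$. For a capacity-achieving $\pi$, the single-use function satisfies $E_0(\rho)/\rho\to\Cp$ as $\rho\to0$ \cite{Gallager}. Hence $\epsilon$ decays exponentially in $m$ for a small fixed $\rho$, and $D_\op\le(1+\epsilon)\Tr(QX_m)$. Separation is thus asymptotically exact. The coordinates of the source need not be independent.
\end{remark}

\section{Optimality condition}\label{sec:opt}
Given $X\in\cX$, the change of variables $x\mapsto X^{-1/2}x$ makes $X$ the identity and leaves all the quantities above unchanged. We call these \emph{normalized coordinates}. In them we write $I=I(X)$, $I_{\max}=I_{\max}(X)$ and
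\[
N=AA^\top+W\succeq\Id,\qquad C=(\Id-N^{-1})^{1/2}.
\]
The eigenvalues of $N$ are $e^{2I_i}$ with $0\le I_i\le I_{\max}$ and $\sum_iI_i=I$. Therefore $\|C\|\le1$ and
\begin{equation}\label{eq:basic}
\begin{gathered}
\|A\|^2\le\|N\|=e^{2I_{\max}},\qquad \Tr(C^2)\le2I,\\
\Tr(N-\Id)\le2Ie^{2I_{\max}} .
\end{gathered}
\end{equation}

To attain $D(R)$, we will imitate the optimal filter at rate $2R$. The next lemma quantifies the slack that this creates.

\begin{lemma}\label{lem:kkt}
Let $R>0$ and $D(R)<\infty$. There are $X\in\cX$ with $I(X)=2R$, a number $\alpha>0$ and a matrix $P\succeq0$ such that, in normalized coordinates and with $P_+=P+\alpha C^2$,
\begin{align}
&\Tr Q+2\alpha R\le D(R),\qquad \|Q\|\le\alpha,\label{eq:slack}\\
&P_+=Q+A^\top PA,\quad P_+C=\alpha C,\quad \Tr(PW)=\Tr Q.\label{eq:dual}
\end{align}
\end{lemma}
\begin{IEEEproof}
Minimize $\Tr(QX)$ over $X\in\cX$ with $I(X)\le2R$. A minimizer $X$ exists, because $Q\succ0$ and every feasible point satisfies $X\succeq e^{-4R}N(X)\succeq e^{-4R}W$. If $X'\in\cX$ and $I(X')\le R$, then $tX'$ is strictly feasible for $t<1$ close to $1$. Hence there are multipliers $\alpha\ge0$ and $\Lambda\succeq0$, satisfying complementary slackness, such that $X$ minimizes
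\[
\Tr(QY)+2\alpha\big(I(Y)-2R\big)+\Tr\,\Lambda\big(Y-N(Y)\big)
\]
over $Y\succ0$. If $\alpha=0$, then $X$ would minimize $\Tr(QY)$ over $\cX$, which is impossible since $X/2\in\cX$. So $\alpha>0$ and $I(X)=2R$. Evaluating at $Y=X'$ gives the first part of \eqref{eq:slack}.

In normalized coordinates, stationarity and complementary slackness read
\[
\alpha\Id-\Lambda=Q+A^\top(\alpha N^{-1}-\Lambda)A,\qquad \Lambda(N-\Id)=0 .
\]
Set $P=\alpha N^{-1}-\Lambda$, so that $P_+=\alpha\Id-\Lambda=Q+A^\top PA$. Since $C$ and $N-\Id$ have the same range, $\Lambda C=0$ and $P_+C=\alpha C$. Moreover,
\[
\Tr(PN)=\Tr P_+=\Tr Q+\Tr(PN)-\Tr(PW),
\]
which completes \eqref{eq:dual}.

It remains to check positivity. From $N^{-1}=\Id-C^2$ we get $N^{-1}P_+N^{-1}=P-\alpha C^2(\Id-C^2)\preceq P$. Thus $P_+\succeq M^\top P_+M$ with $M=N^{-1}A$. Since $MM^\top\prec N^{-1}\preceq\Id$, iterating this inequality gives $P_+\succeq0$, and then $P\succeq0$. Finally, $Q\preceq P_+\preceq\alpha\Id$.
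\end{IEEEproof}

The optimality condition makes the filter robust to biased measurements. The cost of a bias is linear in its power, with no dependence on the dimension or the dynamics.

\begin{lemma}\label{lem:robust}
In the setting of Lemma~\ref{lem:kkt}, let $\check x_0=0$ and
\begin{equation}\label{eq:robust}
\check x_k=A\check x_{k-1}+C(\tilde y_k-CA\check x_{k-1}),
\end{equation}
where $\tilde y_k=Cx_k+\mu_k+\eta_k$. Suppose that $x_k$, $\check x_{k-1}$ and $\mu_k$ are measurable with respect to a $\sigma$-algebra $\mathcal H_k$, that $\E[\eta_k|\mathcal H_k]=0$, and that $w_k$ is independent of $(x_k,\check x_k)$. If $x_0$ is square integrable and $\E|\mu_k|^2+\E|C\eta_k|^2\le2R$ for all $k$, then the average error of $\check x_k$ is at most $D(R)$.
\end{lemma}
\begin{IEEEproof}
Put $a_k=x_k-A\check x_{k-1}$ and $\zeta_k=Ca_k+\mu_k$. The error is $\tilde e_k=a_k-C(\zeta_k+\eta_k)$. By \eqref{eq:dual} and $\|C\|\le1$,
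\begin{align*}
\E|\tilde e_k|^2_{P_+}
&=\E|a_k|_P^2+\alpha\E\big[|Ca_k|^2-2\zeta_k^\top Ca_k+|C\zeta_k|^2\big]\\
&\qquad+\alpha\E|C\eta_k|^2\\
&\le\E|a_k|_P^2+\alpha\E|\mu_k|^2+\alpha\E|C\eta_k|^2 .
\end{align*}
Since $a_{k+1}=A\tilde e_k+w_k$, \eqref{eq:dual} also gives
\[
\E|\tilde e_k|^2_{P_+}=\E|\tilde e_k|_Q^2+\E|a_{k+1}|_P^2-\Tr Q .
\]
Hence $\E|\tilde e_k|_Q^2+\E|a_{k+1}|_P^2-\E|a_k|_P^2\le\Tr Q+2\alpha R$. Sum over $k$, and use $P\succeq0$ and \eqref{eq:slack}.
\end{IEEEproof}

\section{Code construction}\label{sec:code}
Fix $X\in\cX$ and use normalized coordinates. We may assume that $x_0\sim\mathcal N(0,\Id)$. Indeed, both ends can draw such a vector $x_0'$ from the shared randomness; the encoder then adds $A^kx_0'$ to its input, and the decoder subtracts it from its output.

Consider the \emph{virtual sensor} $y_k=Cx_k+v_k$, with i.i.d.\ standard normal $v_k$. Its Kalman filter is
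\begin{equation}\label{eq:kalman}
\hat x_k=A\hat x_{k-1}+C\nu_k,\qquad \nu_k=y_k-CA\hat x_{k-1},
\end{equation}
with $\hat x_0=0$. The innovations $\nu_k$ are i.i.d.\ $\mathcal N(0,N)$, and $C\nu_k$ has covariance $N-\Id$. The error $e_k=x_k-\hat x_k$ is $\mathcal N(0,\Id)$ and independent of $y_1,\dots,y_k$.

\subsection{The tree layer}
Fix a block length $L\ge1$ and $0<\rho\le1/8$. Block $j$ consists of the times $(j-1)L+1,\dots,jL$. Let $Z_j\in\mathbb{R}^{nL}$ stack the vectors $Cx_k$ of this block. Let $q_j(\cdot\,|Y_1,\dots,Y_{j-1})$ be the conditional density of the $j$th block of outputs of the virtual sensor given the earlier blocks.

\subsubsection{Codebook}
The shared randomness contains a random rooted tree. The children of each node are the points $(Y,T,S)$ of a Poisson process, independent for different nodes. Here $(Y,T)\in\mathbb{R}^{nL}\times(0,\infty)$ has Lebesgue intensity, and the mark $S$ is a codeword of length $L$ with distribution $\pi^{\otimes L}$. A node at depth $j$ is identified with its path $h=(Y_i,T_i,S_i)_{i\le j}$.

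\subsubsection{Encoder}
At time $jL$, the encoder moves from its current node to the child that minimizes $T/\phi(Y-Z_j)$. It sends the mark of that child at the times $jL,\dots,jL+L-1$, and we denote the resulting outputs by $O_j$. Before time $L$ it sends independent samples from $\pi$.

Let $U_j$ be the minimal value of $T/\phi(Y-Z_j)$. The mapping theorem for Poisson processes gives the following facts, which constitute the Poisson functional representation \cite{LE18}. Conditionally on the source and the earlier choices, the selected $Y_j$, $U_j$ and $S_j$ are independent, with distributions $\mathcal N(Z_j,\Id)$, $\mathrm{Exp}(1)$ and $\pi^{\otimes L}$. Given the selected child, its siblings form a Poisson process restricted to $\{T/\phi(Y-Z_j)>U_j\}$. In particular, the selected $Y_j$ are distributed exactly as the outputs $y$ of the virtual sensor, and every channel input has distribution $\pi$.

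\subsubsection{Decoder}
Let $\omega(a)=\rho(1+a)^{-1-\rho}$, a probability density on $(0,\infty)$. After receiving $O_j$, the decoder finds the node at depth $j$ that maximizes
\[
\mathsf M(h)=\prod_{i=1}^j\omega\Big(\frac{T_i}{q_i(Y_i|Y_1,\dots,Y_{i-1})}\Big)\,V(O_i|S_i)^{\frac1{1+\rho}},
\]
breaking ties by the smallest $T_j$. Here $V$ is extended to words as a product. The decoded node specifies a sequence $y^\star$ of sensor outputs, which the decoder feeds to the filter \eqref{eq:kalman}. We write the result at time $jL$ as $\hat x_{jL}+\delta_j$. Let $j-d_j$ be the depth of the last common ancestor of the decoded and the true node. Thus $\delta_j=0$ if $d_j=0$.

For $1\le d\le j$, let $\E_d$ denote expectation over $(x,y,y')$, where $(x,y)$ is the source with its virtual sensor. The sequence $y'$ agrees with $y$ on the first $j-d$ blocks, and is continued over the last $d$ blocks by \eqref{eq:kalman} from independent $\mathcal N(0,N)$ innovations. The following lemma controls both the probability and the size of decoding errors.

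\begin{lemma}\label{lem:tree}
Let $r=\frac32\exp\big(L\rho(1+3\rho)I-LE_0(\rho)\big)$. For all $1\le d\le j$ and every measurable $f\ge0$,
\[
\E\big[f(x,y,y^\star)\mathbf 1\{d_j=d\}\big]\le r^d\big(\E_d\,f(x,y,y')^{1/\rho}\big)^\rho .
\]
\end{lemma}
\begin{IEEEproof}
Let $h=(Y_i,T_i,S_i)_{i\le j}$ be the true node, and put $a_i=T_i/q_i(Y_i|Y_1,\dots,Y_{i-1})$. Products and sums over $i$ below run over $j-d<i\le j$. Let
\[
\Psi=\sum_{h'}\frac{\mathsf M(h')}{\mathsf M(h)}f\big(x,y,y(h')\big)^{1/\rho},
\]
where $h'$ ranges over the nodes at depth $j$ whose last common ancestor with $h$ is at depth $j-d$, and $y(h')$ is the sequence specified by $h'$. The decoded node has $\mathsf M(h')\ge\mathsf M(h)$, so $f\mathbf 1\{d_j=d\}\le\Psi^\rho$.

\emph{Step 1: Averaging over the wrong nodes.} Let $\mathcal G$ be generated by the source, the true path and the channel outputs. Given $\mathcal G$, the first wrong node of $h'$ comes from a Poisson process whose intensity is at most the original one, and the subtree below it is unconditioned. Apply Campbell's formula once at each of the $d$ levels. At each level, the substitution $T'=a'q_i(Y'|\cdot)$ turns $\omega(a')\,dT'dY'$ into the probability measure $\omega(a')\,da'\,q_i(Y'|\cdot)\,dY'$. Hence
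\[
\E[\Psi|\mathcal G]\le\bar f\,\prod_i\frac{\int V(O_i|S)^{\frac1{1+\rho}}\pi^{\otimes L}(dS)}{\omega(a_i)\,V(O_i|S_i)^{\frac1{1+\rho}}},
\]
where $\bar f=\E_d[f^{1/\rho}\,|\,x,y]$. Taking $f=1$ shows that the metrics have a finite sum almost surely, so the decoder is well defined.

\emph{Step 2: Averaging over the channel.} By Jensen's inequality, $\E\Psi^\rho\le\E(\E[\Psi|\mathcal G])^\rho$. The pairs $(S_i,O_i)$ are i.i.d.\ and independent of the source and of the $(Y_i,T_i)$. By the definition of $E_0$, each channel use contributes a factor $e^{-E_0(\rho)}$. With $\lambda=\rho(1+\rho)$, we obtain
\begin{equation}\label{eq:step2}
\E\Psi^\rho\le\rho^{-\rho d}e^{-dLE_0(\rho)}\,\E\Big[\bar f^{\rho}\prod_i(1+a_i)^\lambda\Big].
\end{equation}

\emph{Step 3: Averaging over the source.} Let $\iota_i=\log\big(\phi(Y_i-Z_i)/q_i(Y_i|Y_1,\dots,Y_{i-1})\big)$. Then $1+a_i=e^{\iota_i}(U_i+e^{-\iota_i})$. Given the source and the earlier choices, both $U_i$ and $e^{-\iota_i}$ have mean one. Therefore
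\begin{equation}\label{eq:two}
\E\prod_i(U_i+e^{-\iota_i})=2^d .
\end{equation}

Next, $\sum_i\iota_i$ is the information density between two jointly Gaussian vectors. One consists of the innovations in the last $d$ blocks. The other consists of $e_{(j-d)L}$ and the process noise that enters during these blocks. Their mutual information is $dLI$. Decompose the pair into independent scalar pairs with canonical correlations $c_l$. The information density of the $l$th pair is distributed as $-\frac12\log(1-c_l^2)+\frac{c_l}2(g_1^2-g_2^2)$, with independent standard normal $g_1,g_2$. For $0\le t\le1$, the inequality $1-t^2c^2\ge(1-c^2)^{t^2}$ gives
\begin{equation}\label{eq:mgf}
\begin{aligned}
\E e^{t\sum_i\iota_i}&=\prod_l(1-c_l^2)^{-t/2}(1-t^2c_l^2)^{-1/2}\\
&\le e^{t(1+t)dLI}.
\end{aligned}
\end{equation}

Put $\beta=1-\lambda-\rho$ and $t=\lambda/\beta$. Since $\rho\le1/8$, we have $t\le1.6\rho$ and $\lambda(1+t)\le\rho(1+3\rho)$. Apply H\"older's inequality with exponents $1/\rho$, $1/\lambda$, $1/\beta$ to the last expectation in \eqref{eq:step2}. By \eqref{eq:two} and \eqref{eq:mgf}, it is at most
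\[
(\E\bar f)^\rho\,2^{\lambda d}\,e^{\rho(1+3\rho)dLI}.
\]
The lemma follows because $2^\lambda\rho^{-\rho}\le3/2$.
\end{IEEEproof}

Under $\E_d$, let $\delta$ be the difference at time $jL$ between the filter outputs for $y'$ and $y$. Then
\[
\delta=\sum_{l=0}^{dL-1}A^lC(\nu'_{jL-l}-\nu_{jL-l})
\]
is a centered Gaussian vector, independent of $e_{jL}$. By \eqref{eq:basic},
\begin{equation}\label{eq:vd}
\sigma_d^2:=\E_d|\delta|^2\le4ILd\,e^{2I_{\max}Ld}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Take $L=1$, so that the tree layer has no delay, and let $\check x_k=\hat x_k+\delta_k$. Then
\[
\E|x_k-\check x_k|_Q^2=\Tr Q+\E\big[\delta_k^\top Q\delta_k-2e_k^\top Q\delta_k\big].
\]
We apply Lemma~\ref{lem:tree} to $f=|\delta^\top Q\delta-2e_k^\top Q\delta|$. Under $\E_d$, the variable $e_k^\top Q\delta$ is $\mathcal N(0,|Q\delta|^2)$ given $\delta$. Put $\Gamma=2e^{2I_{\max}}$, so that $\sigma_d^2\le2I\Gamma^d$ by \eqref{eq:vd}. Then \eqref{eq:moments} gives
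\[
(\E_df^{1/\rho})^\rho\le\frac{2\|Q\|}{\rho}(\sigma_d^2+\sigma_d)\le\frac{6(1+I)\|Q\|}{\rho}\,\Gamma^d .
\]
By \eqref{eq:eps}, $r\Gamma=\rho\epsilon/(12(1+I))\le1/2$, so $\sum_{d\ge1}(r\Gamma)^d\le2r\Gamma$. Summing over $d$, we find that the error at every time is at most $\Tr Q+\epsilon\|Q\|$. In the original coordinates, this is the stated bound.\hfill\IEEEQED

\subsection{The tracking layer}\label{sec:track}
When $I$ is small, the tree layer needs blocks of length about $1/I$. Its estimate then arrives too late for the fast modes of the source. We use it only as a reference for demodulating a second, delay-free signal.

At each time, a shared fair coin assigns the channel to one of the two layers. Put
\[
p=\tfrac12(1-e^{-R_0}).
\]
The tree layer sees $V$ followed by an erasure with probability $1/2$. This is a memoryless channel with cutoff rate $-\log(1-p)\ge p$.

The second layer can convey an unbiased estimate of a bit $b\in\{\pm1\}$, as follows. Draw shared independent inputs $s_+,s_-$ from $\pi$, and send $s_b$ if the coin selects this layer. With $V_\pm=V(\cdot|s_\pm)$, define
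\[
\gamma=\frac12\E\int\frac{(V_+-V_-)^2}{V_++V_-}\,do\ge\frac12\E\int(\sqrt{V_+}-\sqrt{V_-})^2do .
\]
The right-hand side equals $2p$. The decoder sets
\[
\tilde b=\frac2\gamma\cdot\frac{V_+(o)-V_-(o)}{V_+(o)+V_-(o)}
\]
if the coin selects this layer, and $\tilde b=0$ otherwise. Since $s_+$ and $s_-$ are exchangeable,
\begin{equation}\label{eq:bit}
\E[\tilde b\,|\,b]=b,\qquad \E[\tilde b^2|\,b]=2/\gamma\le1/p .
\end{equation}
The channel input again has distribution $\pi$.

Fix a scale $\sigma>0$. At time $k$, draw shared $g_k\sim\mathcal N(0,\Id)$ and a shared phase $\theta_k$, uniform on $[0,2\pi)$. With $z_k=Cx_k$, the encoder draws a bit $b_k$ with mean
\[
\cos(g_k^\top z_k/\sigma+\theta_k)
\]
and conveys it as above. Let $\mathcal H_k$ be generated by $x_0,\dots,x_k$, the tree, and all variables used before time $k$. Given an $\mathcal H_k$-measurable reference $\tilde z_k$, the decoder forms
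\[
\tilde y_k=\tilde z_k-2\sigma g_k\sin(g_k^\top\tilde z_k/\sigma+\theta_k)\,\tilde b_k .
\]
Let $\Delta_k=z_k-\tilde z_k$. Averaging first over $\tilde b_k$ and $\theta_k$, and then over $g_k$, we get
\begin{align*}
\E[\tilde y_k|\mathcal H_k]-\tilde z_k&=\sigma\E\big[g_k\sin(g_k^\top\Delta_k/\sigma)\,\big|\,\mathcal H_k\big]\\
&=\Delta_ke^{-|\Delta_k|^2/(2\sigma^2)}.
\end{align*}
Thus $\tilde y_k=Cx_k+\mu_k+\eta_k$, where $\E[\eta_k|\mathcal H_k]=0$ and $\mu_k=-(1-e^{-|\Delta_k|^2/(2\sigma^2)})\Delta_k$. We have $(1-e^{-u})^2\le u$ for $u\ge0$, and $\E|C\eta_k|^2\le\E|C(\tilde y_k-\tilde z_k)|^2$. Together with \eqref{eq:bit} and \eqref{eq:basic}, these give
\begin{equation}\label{eq:pll}
\E|\mu_k|^2\le\frac{\E|\Delta_k|^4}{2\sigma^2},\qquad \E|C\eta_k|^2\le\frac{4\sigma^2I}{p}.
\end{equation}

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}
Let $R=R_0/\kappa$. We may assume $D(R)<\infty$. Take $X$ and $\alpha$ from Lemma~\ref{lem:kkt}, so that $I_{\max}\le I=2R$. Let $\rho=1/8$.

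\subsubsection*{Case A ($R\ge2^{-16}$)}
Since $E_0(\rho)\ge R_0/8$, the quantity in \eqref{eq:eps} satisfies
\[
\epsilon\le288\,e^{7R-\kappa R/8}\le288\,e^{-19}\le2^{-15}\le2R .
\]
Theorem~\ref{thm:sharp} and \eqref{eq:slack} give $D_\op\le\Tr Q+2\alpha R\le D(R)$.

\subsubsection*{Case B ($R<2^{-16}$)}
We use both layers. By concavity of $R\mapsto1-e^{-\kappa R}$,
\[
p\ge2^{15}R\,\big(1-e^{-\kappa2^{-16}}\big)\ge2^{14}R=2^{13}I .
\]
Take $L=\lceil1/(8I)\rceil$, so that $1/8\le LI\le1/4$ and $Lp\ge2^{10}$. The channel seen by the tree layer has $E_0(1/8)\ge p/8$. Hence $r\le e^{-127}$ in Lemma~\ref{lem:tree}. Also, $\sigma_d^2\le de^{d/2}\le e^d$ by \eqref{eq:vd}. Lemma~\ref{lem:tree} with $f=|\delta|^4$, together with \eqref{eq:moments}, gives
\[
\E|\delta_j|^4\le\sum_{d\ge1}r^d(32\sigma_d^2)^2\le1\qquad\text{for all }j.
\]

At time $k$, let $j=\max\{\lfloor k/L\rfloor-1,0\}$ and $l=k-jL<2L$, with the convention $\delta_0=0$. If $j\ge1$, the block $O_j$ was received before time $k$. So the reference
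\[
\tilde z_k=CA^l(\hat x_{jL}+\delta_j)
\]
is available to the decoder and is $\mathcal H_k$-measurable. Its error is
\[
\Delta_k=C(x_k-A^l\hat x_{jL})-CA^l\delta_j .
\]
Since $N\preceq e^{2I}\Id$, induction on $l$ shows that the Gaussian vector $x_k-A^l\hat x_{jL}$ has covariance at most $e^{2Il}\Id$. Also $\|CA^l\|\le\sqrt{2I}\,e^{Il}$ by \eqref{eq:basic}, and $Il\le1/2$. Therefore
\[
\|\Delta_k\|_4\le\sqrt{2I}\,e^{1/2}(3^{1/4}+1)\le4\sqrt{2I},
\]
that is, $\E|\Delta_k|^4\le2^{10}I^2$. Choose $\sigma^2=2^{10}I$. Then both bounds in \eqref{eq:pll} are at most $I/2=R$. By Lemma~\ref{lem:robust}, the filter \eqref{eq:robust} has average error at most $D(R)$.\hfill\IEEEQED

\section{Converse bounds}
\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}
We recall the argument of \cite{TSM04,TEM18,KH19} in a form that also covers control. Let $\mathcal Y_k$ be generated by the shared randomness and $o_1,\dots,o_k$. Put $\Sigma_k=\E\,\mathrm{Cov}(x_k|\mathcal Y_k)$ and $\bar\Sigma_T=\frac1T\sum_{k=1}^T\Sigma_k$.

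\begin{proposition}\label{prop:conv}
For any code with feedback, every limit point $X$ of $\bar\Sigma_T$ satisfies $X\in\cX$ and $I(X)\le\Cp$. This remains true if a $\mathcal Y_k$-measurable term is added to the right-hand side of \eqref{eq:source}.
\end{proposition}
\begin{IEEEproof}
Write $h(\cdot|\cdot)$ for conditional differential entropy. Since the channel is memoryless, $h(x_k|\mathcal Y_{k-1})-h(x_k|\mathcal Y_k)\le\Cp$. Moreover,
\begin{align*}
h(x_{k+1}|\mathcal Y_k)-h(x_k|\mathcal Y_k)&=h(w_k)-h(x_k|x_{k+1},\mathcal Y_k)\\
&\ge I(\Sigma_k),
\end{align*}
because linear estimation of $x_k$ from $x_{k+1}$ leaves the covariance $(\Sigma_k^{-1}+A^\top W^{-1}A)^{-1}$. Along a convergent subsequence, $\Sigma_T=O(T)$, so $h(x_{T+1}|\mathcal Y_T)\le O(\log T)$. Summing over $k$ and using convexity gives $I(\bar\Sigma_T)\le\Cp+o(1)$. In particular, the limit is nonsingular. Finally, $\Sigma_1\preceq W$ and $\Sigma_{k+1}\preceq N(\Sigma_k)$ imply $\bar\Sigma_T\preceq N(\bar\Sigma_T)$.
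\end{IEEEproof}

If a code has finite average error, then $\bar\Sigma_T$ is bounded, and the error is at least $\Tr(QX)$ for any limit point $X$. Hence $D_\fb\ge D(\Cp)$. The inequality $D_\fb\le D_\op$ is immediate.

\subsection{Proof of Theorem~\ref{thm:cutoff}}
By Theorem~\ref{thm:main}, only $R^\star_\fb\le R_0$ remains to be shown. Given $R>R_0$, take $n=1$, $W=Q=1$ and $R_0<\log A<R$. Then $D(R)=1/(e^{2R}-A^2)$ is finite. We show that $D_\fb=\infty$.

Let $u(o)=\sum_s\pi(s)\sqrt{V(o|s)}$, so that $\sum_ou(o)^2=e^{-R_0}$. Optimality of $\pi$ gives $\sum_o\sqrt{V(o|s)}\,u(o)\ge e^{-R_0}$ for every $s$. The distribution $V^\star=e^{R_0}u^2$ therefore satisfies
\begin{equation}\label{eq:center}
\sum_o\sqrt{V(o|s)V^\star(o)}\ge e^{-R_0/2}\qquad\text{for every }s.
\end{equation}
Condition on the shared randomness and on $w_1,w_2,\dots$. The estimate $\check x_k$ then yields an estimate $\check w$ of $w_0$ whose error is $A^{-(k-1)}(\check x_k-x_k)$. Let $m$ be its mean-square error. Let $\mathcal P$ be the joint distribution of $(w_0,o_1,\dots,o_k)$, and let $\mathcal P^\star=\mathcal N(0,1)\otimes(V^\star)^{\otimes k}$. Applying \eqref{eq:center} successively to $o_k,\dots,o_1$ gives $\int\sqrt{d\mathcal P\,d\mathcal P^\star}\ge e^{-kR_0/2}$, also in the presence of feedback. By the Cauchy-Schwarz inequality, for every $a>0$,
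\[
e^{-kR_0}\le(a^2+m)\int\frac{d\mathcal P^\star}{a^2+(w_0-\check w)^2}\le\frac{2(a^2+m)}{a}.
\]
Optimizing over $a$ gives $m\ge e^{-2kR_0}/16$. Thus $\E|x_k-\check x_k|^2\ge A^{2(k-1)}e^{-2kR_0}/16$, which tends to infinity.\hfill\IEEEQED

\section{Controlled sources}
We now consider the plant
\[
x_{k+1}=Ax_k+Gu_k+w_k,\qquad x_0=0,\quad u_0=0,
\]
where $(A,G)$ is stabilizable and the receiver chooses $u_k$ from $o_1,\dots,o_k$. The cost is the long-run average of $\E[|x_k|_{Q_c}^2+|u_k|_{R_c}^2]$, with $Q_c,R_c\succ0$. Let $J_\op$ be the optimal cost when the encoder sees only the states. Let $J_\fb$ be the optimal cost when it also sees the past channel outputs and control inputs.

Let $P_c$ be the stabilizing solution of the control Riccati equation. Put $H_c=R_c+G^\top P_cG$, $F=H_c^{-1}G^\top P_cA$ and $\Theta=F^\top H_cF$. The minimum-directed-information bound of \cite{TEM18} is
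\[
J(R)=\Tr(P_cW)+\inf\{\Tr(\Theta X):X\in\cX,\ I(X)\le R\}.
\]

\begin{theorem}\label{thm:control}
For every such plant and every memoryless channel,
\[
J(\Cp)\le J_\fb\le J_\op\le J(R_0/\kappa).
\]
\end{theorem}
\begin{IEEEproof}
By completion of squares, the total cost over $1\le k\le T$ equals
\begin{equation}\label{eq:squares}
(T+1)\Tr(P_cW)-\E|x_{T+1}|^2_{P_c}+\sum_{k=1}^T\E|u_k+Fx_k|^2_{H_c}.
\end{equation}
Each term of the sum is at least $\Tr(\Theta\Sigma_k)$. If the average cost is finite, then $\bar\Sigma_T$ is bounded, and $\E|x_{T+1}|^2$ is bounded along a subsequence. Proposition~\ref{prop:conv} gives the lower bound.

For the upper bound, write $x_k=x_k^0+c_k$. Here $x^0$ is the uncontrolled process, and $c_k$ is the response to $u_1,\dots,u_{k-1}$, which the controller knows. Take the code of Section~\ref{sec:code} for the weight $Q=\Theta+\varepsilon\Id$, and feed $x_k$ to its encoder.

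The encoder uses its input only through the differences $Y-Z_j$ and the angles $g_k^\top Cx_k/\sigma+\theta_k$. It therefore sends the same symbols as an encoder that is fed $x_k^0$ and uses modified shared randomness. In this modification, all points at depth $j$ of the tree are translated by the stacked vectors $-Cc_k$ of block $j$, and $\theta_k$ is advanced by $g_k^\top Cc_k/\sigma$ modulo $2\pi$. Each shift is determined before the Poisson processes or the phase that it acts on are first used. Lebesgue measure and the uniform distribution are invariant under such shifts. By induction on $k$, the process $x^0$, the modified randomness and the channel outputs have the same joint distribution as in the estimation problem.

The controller can compute the modified randomness. It runs the decoder with it to obtain an estimate $\check x_k^0$ of $x_k^0$, and applies $u_k=-F(\check x_k^0+c_k)$. Then $u_k+Fx_k=F(x_k^0-\check x_k^0)$. By \eqref{eq:squares} and Theorem~\ref{thm:main},
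\[
J_\op\le\Tr(P_cW)+\Tr\big((\Theta+\varepsilon\Id)X\big)
\]
for every $X\in\cX$ with $I(X)\le R_0/\kappa$. Let $\varepsilon\to0$.
\end{IEEEproof}

\section{Continuous-time sources}
Finally, consider the source of \cite{TZUS22},
\[
dx_t=Ax_t\,dt+B\,dw_t,\qquad W=BB^\top\succ0,
\]
started at $x_0=0$. We do not require $A$ to be Hurwitz. For $X\succ0$, define
\[
H(X)=AX+XA^\top+W,\quad I_c(X)=\tfrac12\Tr\big(X^{-1}H(X)\big).
\]
If $H(X)\succeq0$, then $X$ is the stationary error covariance of the Kalman-Bucy filter for any gain with $C^\top C=X^{-1}H(X)X^{-1}$. In that case $I_c(X)=\frac12\Tr(CXC^\top)$ is the mutual information rate computed in \cite{TZUS22}. Let
\[
D_c(R)=\inf\{\Tr(QX):X\succ0,\ H(X)\succeq0,\ I_c(X)\le R\}.
\]
For $Q=\Id$, this is the time-invariant trade-off of \cite{TZUS22} without the bound on the gain; see also \cite{COT23}.

Suppose that the channel is used at the times $\tau,2\tau,\dots$, and that the decoder must estimate $x_t$ causally at every real time $t$. Let $D^c_\op$ and $D^c_\fb$ be the optimal time averages of $\E|x_t-\check x_t|_Q^2$ without and with feedback.

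\begin{theorem}\label{thm:ct}
For every $\tau>0$ and every memoryless channel,
\[
D_c\Big(\frac{\Cp}{\tau}\Big)\le D^c_\fb\le D^c_\op\le D_c\Big(\frac{\min\{R_0,1\}}{3\kappa\tau}\Big).
\]
For an unconstrained binary-input channel, $D^c_\op\le D_c\big(\Cp/(12\kappa\tau)\big)$.
\end{theorem}

Thus the minimum information rate of the Kalman-Bucy filter equals, within an absolute constant factor, the capacity per second that a binary-input channel needs in order to deliver the same mean-square error.

\begin{IEEEproof}
The samples $x_{k\tau}$ form a source of the form \eqref{eq:source}, to which $\cX$, $N(\cdot)$ and $I(\cdot)$ now refer. Let $\Sigma_s(Y)$ solve $\dot\Sigma=H(\Sigma)$ with $\Sigma_0=Y$, so that $N(Y)=\Sigma_\tau(Y)$. Put $\mathcal A(Y)=\frac1\tau\int_0^\tau\Sigma_s(Y)\,ds$. Between channel uses, it is optimal to propagate the estimate by $e^{As}$. An error covariance $Y$ at a sampling time then costs $\Tr(Q\mathcal A(Y))$ over the next period. This is $\Tr(Q_\tau Y)$ plus a constant, for some $Q_\tau\succ0$. Hence Proposition~\ref{prop:conv} and Theorem~\ref{thm:main} apply to the samples.

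For the lower bound, let $Y\in\cX$ with $I(Y)\le\Cp$. Then $H(\mathcal A(Y))=(N(Y)-Y)/\tau\succeq0$. The function $I_c$ is convex, and $I_c(\Sigma_s)=\frac12\frac d{ds}\log\det\Sigma_s$. Therefore $I_c(\mathcal A(Y))\le I(Y)/\tau\le\Cp/\tau$, as required.

For the upper bound, let $X$ be feasible at the stated rate, and choose coordinates in which $X=\Id$. Put $H=H(X)$, $H_s=e^{As}He^{A^\top s}$ and $a=\tau\Tr H=2\tau I_c(X)\le1/2$. Let $Y_1=\Id-\tau H\succ0$. Then
\[
\Sigma_s(Y_1)=\Id+\int_0^sH_u\,du-\tau H_s .
\]
Consequently,
\begin{align*}
\mathcal A(Y_1)&=\Id-\frac1\tau\int_0^\tau uH_u\,du\preceq\Id,\\
N(Y_1)&\preceq\bar N:=\Id+\int_0^\tau H_u\,du .
\end{align*}
Let $S=Y_1^{-1}-\bar N^{-1}\succeq0$. The Riccati map $Y\mapsto(N(Y)^{-1}+S)^{-1}$ is monotone, is bounded below by a positive definite matrix, and maps $Y_1$ to a matrix below $Y_1$. Its iterates from $Y_1$ therefore decrease to a fixed point $Y\in\cX$. This point satisfies $\mathcal A(Y)\preceq\Id$ and $N(Y)\preceq\bar N$. Hence
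\[
2I(Y)=\log\det\big(\Id+SN(Y)\big)\le\log\det\bar N-\log\det Y_1 .
\]
Since $A+A^\top\preceq H\preceq(a/\tau)\Id$, we have $\Tr H_u\le(a/\tau)e^{au/\tau}$. So $\log\det\bar N\le e^a-1$. Also $\det Y_1\ge1-a$. It follows that
\[
I(Y)\le\tfrac12\big(e^a-1-\log(1-a)\big)\le\tfrac32a\le R_0/\kappa .
\]
By Theorem~\ref{thm:main}, $D^c_\op\le\Tr(Q\mathcal A(Y))\le\Tr(QX)$. The last claim follows from $\Cp/4\le R_0\le\log2$ for the uniform binary input.
\end{IEEEproof}

\section{Future work}
We have shown that the trade-off of minimum-information Kalman filtering is achievable over noisy channels, in real time and without feedback, at the price of a constant factor in rate. Several questions remain.
\begin{enumerate}
\item Our value of $\kappa$ is very large. The best constant is unknown, even for the binary symmetric channel.
\item On channels whose capacity is much larger than their cutoff rate, Theorem~\ref{thm:cutoff} is sharp only in the worst case over sources. Theorem~\ref{thm:sharp} suggests that a characterization for each source should compare $E_0$ with the whole spectrum of $X^{-1}N(X)$.
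\item Our codes use shared randomness. Without input constraints, it can be removed on any finite horizon by fixing a good realization. We have not shown that one realization works for all horizons.
\item The decoder searches an infinite tree. It would be valuable to obtain the same guarantee with bounded computation per step.
\end{enumerate}

\end{document}
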